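\documentclass{elsarticle}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\newproof{pf}{Proof}
\newproof{potchain}{Proof of Theorem \ref{chainthm}}
\newproof{potmain}{Proof of Theorem \ref{mainthm}}
\newproof{potosc}{Proof of Theorem \ref{smallthm}(a)}
\newproof{potchaos}{Proof of Theorem \ref{smallthm}(b)}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\begin{frontmatter}

\title{Universal dynamics in the differential equations of the
multiple futile cycle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is shown that the mass action equations for sequential,
distributive phosphorylation of one protein by one kinase and one
phosphatase are dynamically universal: once the number of sites is
large enough, any given smooth vector field on a compact manifold
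appears, with arbitrarily small error, on an attracting invariant
manifold. Three sites suffice for stable oscillation and four for
chaos. The convergence theorems known for one site, and for processive
mechanisms with any number of sites, therefore cannot be extended to
this family.
\end{abstract}

\begin{keyword}
Chemical reactions; multisite phosphorylation; global convergence;
oscillation; chaos; realisation of vector fields
\end{keyword}

\end{frontmatter}

\section{Introduction}

Much of the theory of chemical reaction networks (CRNs) aims to prove
that solutions approach equilibrium when the rate constants, or even
the rate functions, are unknown. One line of work starts from complex
balancing \cite{hornjackson,feinberg}. A second combines order
preservation with conservation laws. Banaji and Mierczy\'nski
\cite{banajimierczynski}, building on
\cite{mierczynski,banajiangeli}, proved global convergence for
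networks which preserve a cone over a cube, and raised the problem of
determining how far such arguments reach. Larger classes have since
been treated in \cite{donnellbanaji,duvall}.

Phosphorylation systems have been the standard test of the second
approach. The futile cycle, in which a kinase and a phosphatase add
and remove one phosphate group, is globally convergent
\cite{angelisontag,donnellbanaji}. The same holds for any number of
sites if the enzymes act processively, modifying all sites in one
encounter \cite{conradishiu,eithunshiu}. The remaining basic case is
the {\em multiple futile cycle}, in which $n$ sites are modified in a
fixed order and each encounter modifies one site. Here there can be
several equilibria \cite{markevich,wangsontagnumber}, and the number
of stable ones is unbounded as $n$ grows
\cite{thomson,feliurendallwiuf}. One could still hope that all, or
almost all, solutions converge to some equilibrium. Wang and Sontag
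\cite{wangsontag} used monotonicity to prove generic convergence for
$n=2$ and small amounts of enzyme. Whether the multiple futile cycle
can oscillate has been a standing question
\cite{conradishiusurvey,conradifeliumincheva}. Oscillation is known
when the mechanism is altered \cite{jolley,suwanmajo} or when cycles
are coupled in a cascade \cite{hellrendall}.

We show that convergence fails for every $n\geq 3$, and that as $n$
grows no robust dynamical behaviour at all is excluded. The closest
earlier result that we know of is the proof of unlimited
multistability by Feliu, Rendall and Wiuf \cite{feliurendallwiuf},
which also passes through the Michaelis--Menten limit. Theorems
asserting that a class of equations realises arbitrary dynamics go
back to Smale \cite{smale}; see also \cite{polacik} and, for quadratic
systems arising in chemistry, \cite{vakulenko}. In those results the
nonlinearity or the pattern of interactions is chosen to fit the
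target. Here the network is prescribed, its substrate forms lie along
a path, and in the limit which we use they influence each other at a
distance through only one scalar quantity.

Several ingredients are classical: saturated enzymes
\cite{goldbeter}, the embedding theorem of Takens \cite{takens},
stabilisation using a controllability Gramian \cite{ikeda}, and the
representation of nonlinear functionals by iterated integrals
\cite{fliess,boydchua}. The new step, in Section~\ref{secchain}, makes
a single unbranched chain act as any number of independent parallel
chains.

\section{A realisation result}

\subsection{The network}

The multiple futile cycle $\mathcal{P}_n$ consists of the reactions
\[
S_{i-1}+E \rightleftharpoons C_i \rightarrow S_i+E, \qquad
S_i+F \rightleftharpoons D_i \rightarrow S_{i-1}+F
\qquad (i=1,\ldots,n)
\]
with mass action kinetics. The binding, unbinding and catalytic rate
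constants are $\alpha_i,\alpha_i',\alpha_i''$ for $C_i$ and
$\beta_i,\beta_i',\beta_i''$ for $D_i$. We use the same letter for a
species and its concentration. Put $T_i=S_i+C_{i+1}+D_i$ and
$J_i=\alpha_i''C_i-\beta_i''D_i$, with $C_{n+1}=D_0=J_0=J_{n+1}=0$.
The equations are
\begin{equation}
\label{full}
\begin{array}{rcll}
\dot T_i&=&J_i-J_{i+1} & (0\leq i\leq n),\\
\dot C_i&=&\alpha_iS_{i-1}E-(\alpha_i'+\alpha_i'')C_i &
(1\leq i\leq n),\\
\dot D_i&=&\beta_iS_iF-(\beta_i'+\beta_i'')D_i & (1\leq i\leq n),
\end{array}
\end{equation}
together with conservation of $E+\sum C_i$ and $F+\sum D_i$. Fixing
these two totals and $\sum T_i$ defines a {\bf stoichiometry class},
of dimension $3n$. We always regard $\mathcal{P}_n$ as a vector field
on the relative interior of one class.

{\bf Terminology.} Fix an integer $r\geq 2$ and a compact smooth
manifold $M$ of positive dimension, without boundary. A smooth vector
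field $X$ {\bf carries} a vector field $g$ on $M$, with {\bf rates}
$(\rho,\nu)$, if $0<r\rho<\nu$ and there are a $C^r$ embedding $\iota$
of $M$ into the state space of $X$ and a constant $C$ such that:
\begin{enumerate}
\item
$\D\iota\,g=X\circ\iota$, so that $\iota$ maps solutions to solutions;
\item
the flow $\varphi_t$ of $g$ satisfies $\|\D\varphi_t\|\leq
Ce^{\rho|t|}$ for all $t$;
\item
the linearised flow of $X$ on the normal bundle of $\iota(M)$ has norm
at most $Ce^{-\nu t}$ for $t\geq 0$.
\end{enumerate}
Thus $\iota(M)$ is normally hyperbolic and attracts a neighbourhood of
itself. A {\bf horseshoe} is a compact hyperbolic invariant set on
which the flow is orbit equivalent to a suspension of the full shift
on two symbols.

\subsection{The main results}

\begin{thm}
\label{mainthm}
Let $f$ be a smooth vector field on $M$, and $\mathcal{U}$ a $C^{r-1}$
neighbourhood of $f$. There exists $n_0$ such that for each $n\geq
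n_0$ there are positive rate constants and a stoichiometry class for
which $\mathcal{P}_n$ carries some $g\in\mathcal{U}$.
\end{thm}

\begin{thm}
\label{smallthm}
For suitable positive rate constants, and relative to a suitable
stoichiometry class:
\begin{enumerate}
\item[{\rm (a)}]
$\mathcal{P}_n$ has a linearly stable periodic orbit, for each $n\geq
3$;
\item[{\rm (b)}]
$\mathcal{P}_n$ has a horseshoe, for each $n\geq 4$.
\end{enumerate}
\end{thm}

\subsection{Remarks on the results}

{\bf Attractors.} Hyperbolic attractors survive $C^1$ perturbation. So
every hyperbolic attractor of a smooth flow on a compact manifold
occurs, up to orbit equivalence, as an attractor of some
$\mathcal{P}_n$, for an open set of rate constants and totals. In
particular there can be any finite number of stable equilibria and
stable periodic orbits together, and there are chaotic attractors of
arbitrarily large dimension.

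{\bf Orders.} A flow which is monotone with respect to a closed,
convex, pointed and solid cone has no attracting nonconstant periodic
orbit \cite{halsmith}. So for $n\geq 3$ no such cone in the
stoichiometric subspace is preserved for all rate constants. The
conclusion of the convergence theorems fails along with their method:
an open set of initial conditions does not converge.

\section{Some background material}

\subsection{Reductions}

We say that a family $X_\eps$ of smooth vector fields {\bf reduces}
to $X$ as $\eps\to0$ in either of the following cases.
\begin{enumerate}
\item[(i)]
In suitable coordinates, which may depend on $\eps$, $X_\eps\to X$ in
$C^r$ on compact sets.
\item[(ii)]
In suitable coordinates $X_\eps$ is $\dot z=A(z,y,\eps)$, $\eps\dot
y=B(z,y,\eps)$, with $A,B$ smooth up to $\eps=0$. Moreover there is a
smooth $\bar y$ such that $B=0$ and $\D_yB$ is Hurwitz at each point
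$(z,\bar y(z),0)$, and $X(z)=A(z,\bar y(z),0)$.
\end{enumerate}
The next lemma collects the standard persistence theorems for normally
hyperbolic manifolds \cite{fenichel71,hps}, slow manifolds
\cite{fenichel79} and hyperbolic sets \cite{katokhasselblatt}.

\begin{lem}
\label{persist}
Let $X_\eps$ reduce to $X$. If $X$ carries $g$, then for small $\eps$,
$X_\eps$ carries a vector field $g_\eps$, where $g_\eps\to g$ in
$C^{r-1}$ and the rates are as close as we like to those for $X$. The
invariant manifolds converge to that of $X$ in case (i), and to the
graph of $\bar y$ over it in case (ii). Linearly stable periodic
orbits and horseshoes of $X$ persist in the same way.
\end{lem}

We use this lemma finitely many times in succession, always fixing one
small parameter before choosing the next.

\subsection{Systems driven by a scalar signal}

\begin{lem}
\label{scalarlem}
Given $f$ and $\mathcal{U}$ as in Theorem~\ref{mainthm}, there are
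positive numbers $\mu_0,\ldots,\mu_N$ and a polynomial $\Phi$ such
that the system
\begin{equation}
\label{scalar}
\dot w=\Phi(\zeta_0,\ldots,\zeta_N), \qquad
\dot\zeta_a=w-\mu_a\zeta_a \quad (a=0,\ldots,N)
\end{equation}
carries some $g$ in the interior of $\mathcal{U}$, with rates
$(\rho,\nu)$ satisfying $\nu<\min_a\mu_a$.
\end{lem}

\begin{pf}
{\bf 1. Embedding.} Let $N=2\dim M$. Theorem~3 of \cite{takens} states
that for a generic pair consisting of a vector field $f$ and a
function $H$ on $M$, the map $\iota=(H,fH,\ldots,f^NH)$ is an
embedding into $\R^{N+1}$. Here $f$ acts as a derivation. After a
small perturbation of $f$ we may assume that this holds. Choose a
smooth $P$ on $\R^{N+1}$ with $P\circ\iota=f^{N+1}H$. Then $\iota$ maps
solutions of $f$ to solutions of
\begin{equation}
\label{brunovsky}
\dot\xi_i=\xi_{i+1}\quad(0\leq i<N), \qquad \dot\xi_N=P(\xi).
\end{equation}
Choose $\rho>0$ with $\|\D\varphi_t\|\leq Ce^{\rho|t|}$, and choose
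$\nu>r\rho$.

{\bf 2. Attraction.} Let $\Psi_t(x)$ be the linearised flow of
(\ref{brunovsky}) on the normal bundle, from the fibre over $x\in M$
to that over $\varphi_tx$. Let $b(x)$ be the class of the last basis
vector of $\R^{N+1}$ in the fibre over $x$. Define
\[
b_x(s)=\Psi_s(x)^{-1}b(\varphi_sx), \qquad
G(x)=\int_0^1e^{-2\nu s}\,b_x(s)b_x(s)^{\mathrm{T}}\,ds.
\]
The form $G(x)$ on the dual fibre is positive definite. Indeed, a null
vector would give a solution $\eta(s)$ of the adjoint variational
equation with $\eta_N=0$ on $[0,1]$. That equation reads
$\dot\eta_i=-\eta_{i-1}-\eta_N\partial_iP$ for $i\geq1$, so
$\eta_{N-1},\ldots,\eta_0$ vanish in turn.

Add to $P$ a smooth function which vanishes on $\iota(M)$ and whose
differential there is the conormal vector $-G^{-1}b$. The flow on
$\iota(M)$ is unchanged. Fix $x$ and use $\Psi_t(x)$ to identify the
fibres along its orbit. Then $b$ becomes $b(t)=b_x(t)$, the new normal
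variational equation is $\dot z=-bb^{\mathrm{T}}G^{-1}z$, and
\[
G(t)=\int_t^{t+1}e^{-2\nu(s-t)}b(s)b(s)^{\mathrm{T}}\,ds,
\qquad\mbox{so}\qquad \dot G\geq 2\nu G-bb^{\mathrm{T}}.
\]
For $V=z^{\mathrm{T}}G^{-1}z$ and $y=G^{-1}z$ we get
\[
\dot V=-2(b^{\mathrm{T}}y)^2-y^{\mathrm{T}}\dot Gy\leq-2\nu V.
\]
Since $V^{1/2}$ is a continuous norm on the normal bundle, the
modified system (\ref{brunovsky}) carries $f$ with rates $(\rho,\nu)$.

{\bf 3. Change of variables.} Choose distinct
$\mu_1,\ldots,\mu_N>\nu$. To a polynomial $\sum_{i\leq N}q_is^i$
associate the linear form $\sum q_i\xi_i$. Let $w$ correspond to
$\prod_b(s+\mu_b)$, and $\zeta_a$ to $\prod_{b\neq a}(s+\mu_b)$. These
$N+1$ polynomials are linearly independent, and (\ref{brunovsky})
becomes
\[
\dot w=\Phi_0(w,\zeta_1,\ldots,\zeta_N), \qquad
\dot\zeta_a=w-\mu_a\zeta_a
\]
with $\Phi_0$ smooth. Adjoin $\dot\zeta_0=w-\mu_0\zeta_0$ and replace
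the first argument of $\Phi_0$ by $\mu_0\zeta_0$. As $\mu_0\to\infty$
this system reduces to the previous one, with fast variable
$\mu_0\zeta_0$. Fix a large $\mu_0$, and then approximate the
right-hand side of the $w$ equation by a polynomial in $C^r$ on a
large ball. Lemma~\ref{persist} completes the proof. \qquad\qed
\end{pf}

\subsection{Filters}

For $\theta>0$ and a bounded measurable function $w$ on $\R$, write
\[
(R_\theta w)(t)=\int_{-\infty}^te^{-\theta(t-s)}w(s)\,ds.
\]
A {\bf filter of rate $\mu$} is a system $\dot Y=A(w)Y+b(w)$, where
$A$ and $b$ are smooth and $A$ is triangular with constant diagonal
entries, all at most $-\mu<0$. Its propagator $U(t,s)$ is a finite sum
of iterated integrals, and is $O(e^{-\mu'(t-s)})$ for $t\geq s$ and
any $\mu'<\mu$, uniformly over inputs $w$ with a given bound. So each
bounded input determines one solution $Y[w]$ which is bounded on $\R$.
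The {\bf response} of an affine function $\ell(Y)$ is $\ell(Y[w])$.

The next lemma allows us to replace the variables $\zeta$ in
(\ref{scalar}) by any filter which computes the same response.

\begin{lem}
\label{liftlem}
Let (\ref{scalar}) carry $g$ with rates $(\rho,\nu)$, where
$\nu<\mu\leq\min_a\mu_a$. Consider a filter of rate $\mu$ with affine
functions $\ell,\ell_0,\ldots,\ell_N$ whose responses, for every
bounded $w$, are
\[
\ell_a(Y[w])=R_{\mu_a}w, \qquad
\ell(Y[w])=\Phi(R_{\mu_0}w,\ldots,R_{\mu_N}w).
\]
Then the system
\begin{equation}
\label{closed}
\dot w=\ell(Y), \qquad \dot Y=A(w)Y+b(w)
\end{equation}
carries $g$ with rates $(\rho,\nu)$.
\end{lem}

\begin{pf}
Write the embedding for (\ref{scalar}) as $(W,Z)$. For $x\in M$ put
$w_x(t)=W(\varphi_tx)$ and
\[
\mathcal{Y}(x)=Y[w_x](0)=\int_{-\infty}^0U(0,s)\,b(w_x(s))\,ds,
\]
where $U$ is the propagator for the input $w_x$. For any $\rho'>\rho$,
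the derivatives of $\varphi_s$ of order $j\leq r$ are
$O(e^{j\rho'|s|})$. As $r\rho<\mu$, we may differentiate $r$ times
under the integral, so $\mathcal{Y}$ is $C^r$. By uniqueness of
bounded solutions, $Z_a(\varphi_tx)=(R_{\mu_a}w_x)(t)$. Hence
$Z_a=\ell_a\circ\mathcal{Y}$, which shows that $(W,\mathcal{Y})$ is an
embedding. Also $\dot w_x=\ell(Y[w_x])$, so this embedding maps
solutions of $g$ to solutions of (\ref{closed}).

It remains to check normal attraction. Fix $\mu'\in(\nu,\mu)$. Let
$(w^1,Y^1)$ solve the variational equation of (\ref{closed}) along the
orbit of $x$, with an initial value of norm $1$. All estimates below
are for $t\geq0$ and are uniform in these choices. Define $\zeta^1$ by
$\dot\zeta^1_a=w^1-\mu_a\zeta^1_a$, $\zeta^1(0)=0$. Differentiate the
identity for the response of $\ell$ at the input $w_x$, in the
direction which equals $w^1$ on $[0,t]$ and zero elsewhere. The
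resulting solution of the linearised filter starts from zero, so it
differs from $Y^1$ by $U(t,0)Y^1(0)$. Therefore
\[
\dot w^1=\D\ell\,Y^1=\D\Phi\,\zeta^1+O(e^{-\mu't}).
\]
So $(w^1,\zeta^1)$ solves the variational equation of (\ref{scalar})
with a forcing term $O(e^{-\mu't})$. By variation of constants its
normal component is $O(e^{-\nu t})$. Its orthogonal projection to the
tangent space then solves the variational equation of $g$ with a
forcing term $O(e^{-\nu t})$. Since $\nu>\rho$, this projection
differs by $O(e^{-\nu t})$ from an unforced solution
$v(t)=\D\varphi_tv_0$ with $v_0=O(1)$. In particular
$w^1-\D W\,v=O(e^{-\nu t})$. Finally $e=Y^1-\D\mathcal{Y}\,v$ satisfies
$\dot e=A(w_x)e+O(e^{-\nu t})$, so $e=O(e^{-\nu t})$. Thus $(w^1,Y^1)$
is within $O(e^{-\nu t})$ of the tangent bundle. \qquad\qed
\end{pf}

\section{Unbranched chains}
\label{secchain}

By a {\bf chain} we mean a system
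\begin{equation}
\label{chain}
\dot w=c_0+\sum_{j=1}^mc_jy_j, \qquad
\dot y_j=\theta_j\left(e^{\sigma_jw}y_{j-1}-y_j\right)
\quad(j=1,\ldots,m),
\end{equation}
where $y_0=1$, the $c_j$ are real, and the $\theta_j$ and $\sigma_j$
are positive. In Section~\ref{secappl} we obtain every chain from some
$\mathcal{P}_n$ by reductions. Theorem~\ref{mainthm} therefore rests
on the following statement.

\begin{thm}
\label{chainthm}
Given $f$ and $\mathcal{U}$ as in Theorem~\ref{mainthm}, some chain
carries a vector field in the interior of $\mathcal{U}$.
\end{thm}

We first construct a filter to which Lemma~\ref{liftlem} applies. A
{\bf word} is a finite sequence $\theta=(\theta_1,\ldots,\theta_q)$ of
positive numbers. It defines the functional
\[
I_\theta[w]=R_{\theta_q}\Bigl(w\,R_{\theta_{q-1}}\bigl(\cdots
w\,R_{\theta_1}(w)\bigr)\Bigr).
\]
The following is a form of the shuffle identity for iterated integrals
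\cite{fliess}.

\begin{lem}
\label{shuffle}
For any positive $\kappa_1,\ldots,\kappa_q$,
\[
\prod_{i=1}^qR_{\kappa_i}w=\sum_\pi I_{\theta(\pi)}[w], \qquad
\theta_i(\pi)=\kappa_{\pi(1)}+\cdots+\kappa_{\pi(i)},
\]
where the sum is over all permutations $\pi$ of $\{1,\ldots,q\}$.
\end{lem}

\begin{pf}
For $S\subseteq\{1,\ldots,q\}$ let $Z_S=\prod_{i\in S}R_{\kappa_i}w$
and $\kappa_S=\sum_{i\in S}\kappa_i$. The product rule gives $\dot
Z_S=-\kappa_SZ_S+w\sum_{i\in S}Z_{S\setminus\{i\}}$. As $Z_S$ is
bounded, $Z_S=\sum_{i\in S}R_{\kappa_S}(wZ_{S\setminus\{i\}})$ for
nonempty $S$. Use induction on $|S|$. \qquad\qed
\end{pf}

Given a word $\theta$ of length $q$, put $N_i=2^q+2^{i-1}$ and
$\Delta=N_1+\cdots+N_q$. The {\bf block} with word $\theta$ and
parameter $\tau>0$ is the piece of chain
\begin{equation}
\label{block}
\dot y_i=\theta_i\left(e^{\tau^{N_i}w}y_{i-1}-y_i\right)
\quad(i=1,\ldots,q),
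\end{equation}
with {\bf source} $y_0$. Set $y_0=1$, substitute
$y_i=\sum_jY_i^j\tau^j$ and compare powers of $\tau$. This gives the
{\bf Taylor filter} of $\theta$,
\begin{equation}
\label{taylor}
\dot Y_i^j=\theta_i\Biggl(\sum_{0\leq k\leq j/N_i}\frac{w^k}{k!}\,
Y_{i-1}^{j-kN_i}-Y_i^j\Biggr) \quad(1\leq i\leq q,\ 1\leq j\leq\Delta),
\end{equation}
where $Y_i^0=1$ for all $i$, and $Y_0^j=0$ for $j\geq1$. It is a
filter of rate $\min_i\theta_i$.

\begin{lem}
\label{taylorlem}
The response of $Y_q^\Delta$ in (\ref{taylor}) is
$\theta_1\cdots\theta_q\,I_\theta[w]$.
\end{lem}

\begin{pf}
Solve (\ref{taylor}) recursively, using $\theta_iR_{\theta_i}1=1$. The
response is the sum of the terms
\[
\prod_i\frac{\theta_i}{k_i!}\cdot
R_{\theta_q}\Bigl(w^{k_q}R_{\theta_{q-1}}\bigl(\cdots
R_{\theta_1}(w^{k_1})\bigr)\Bigr)
\]
over nonnegative integers $k_i$ with $\sum k_iN_i=\Delta$. As
$\Delta=(q+1)2^q-1$ and $N_i>2^q$, this condition forces $\sum k_i\leq
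q$. It also forces $\sum k_i2^{i-1}\equiv-1\pmod{2^q}$, so this sum has
at least $q$ ones in its binary expansion. A sum of at most $q$ powers
of two has so many ones only if it has $q$ distinct terms. Hence all
$k_i=1$. \qquad\qed
\end{pf}

{\bf Interpretation.} A Taylor coefficient can be approximated by a
linear combination of blocks with different values of $\tau$, provided
that each block has source $1$. In a chain, however, each block is fed
by the one before it. We get round this by making $\tau$ increase very
rapidly along the chain. The last variable of each block is then so
close to $1$ that the next block cannot detect the difference, even
after its own signal has been amplified.

\subsection{Proof of Theorem~\ref{chainthm}}

\begin{potchain}
{\bf 1. A filter with the right response.} Take the system
(\ref{scalar}) and the vector field $g$ from Lemma~\ref{scalarlem}.
Expand each nonconstant monomial of $\Phi$ by Lemma~\ref{shuffle}.
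List the words which occur, together with the words
$(\mu_0),\ldots,(\mu_N)$ of length one, and form the direct sum of
their Taylor filters. This is a filter of rate $\min_a\mu_a$. By
Lemma~\ref{taylorlem} there are affine functions $\ell$ and $\ell_a$
as in Lemma~\ref{liftlem}. So the corresponding system (\ref{closed})
carries $g$. It suffices to find chains which reduce to it.

{\bf 2. The chains.} For each listed word take $\Delta$ consecutive
blocks with that word, $\Delta$ being the integer associated with it.
Join all the blocks end to end and number them $1,\ldots,B$. The first
has source $1$, and the source of each later block is the last
variable of its predecessor. Let $\Delta_*$ be the largest of the
integers $\Delta$. Give block $b$ the parameter $\tau_b$, where
\[
\tau_B=\eps\leq\tfrac12, \qquad \tau_{b-1}=\tau_b^{\Delta_*+1}.
\]

Consider one word. Let $t_1<\cdots<t_\Delta$ be the parameters of its
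blocks, and write the state of the block with parameter $t_j$ as
$y(t_j)\in\R^q$. Put $t_0=0$ and $y(t_0)=(1,\ldots,1)$, which solves
(\ref{block}) for $\tau=0$ and source $1$. Introduce the divided
differences
\[
Y^j=y[t_0,\ldots,t_j] \qquad (j=0,\ldots,\Delta).
\]
Done for all words, this is an invertible affine change of variables.
We complete the system by $\dot w=\ell(Y)$. The right-hand side is
affine in the original variables, so we have a chain.

{\bf 3. The limit if all sources were $1$.} Let
$E_i(\tau)=e^{\tau^{N_i}w}$. With all sources equal to $1$, the
Leibniz rule for divided differences gives
\[
\dot Y_i^j=\theta_i\Bigl(\sum_{l=0}^j
Y_{i-1}^l\,E_i[t_l,\ldots,t_j]-Y_i^j\Bigr).
\]
As $\eps\to0$, $E_i[t_l,\ldots,t_j]$ tends to the coefficient of
$\tau^{j-l}$ in $E_i$, together with all its derivatives in $w$,
uniformly on compact sets. So these equations converge to
(\ref{taylor}).

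{\bf 4. The effect of the true sources.} Let $b\geq2$, and let block
$b-1$ be the $j$th block of its word. In the variables belonging to
that word, Newton's interpolation formula shows that the source of
block $b$ is
\[
1+\sum_{l=1}^jY_q^l\prod_{i=0}^{l-1}(\tau_{b-1}-t_i).
\]
Each product contains the factor $\tau_{b-1}-t_0=\tau_{b-1}$, and its
other factors lie in $(0,1)$. So the true source changes the first
equation of block $b$ by a function of $(w,Y)$ which is
$O(\tau_{b-1})$ in $C^r$ on compact sets. Every other node is at
distance at least $\tau_b/2$ from $\tau_b$. Hence block $b$ enters any
of our divided differences with a weight of modulus at most
$(2/\tau_b)^{\Delta_*}$. The resulting error in the equations for $Y$
is
\[
O\bigl(\tau_{b-1}\tau_b^{-\Delta_*}\bigr)=O(\tau_b)=O(\eps).
\]
So the chains reduce to (\ref{closed}) as $\eps\to0$, and
Lemma~\ref{persist} gives the result. \qquad\qed
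\end{potchain}

{\bf Remark.} Along a solution of (\ref{chain}) which is bounded on
$\R$ we have $y_j=\theta_jR_{\theta_j}(e^{\sigma_jw}y_{j-1})$. So all
the $y_j$ are positive on the invariant manifold just constructed.

\section{Applications to the multiple futile cycle}
\label{secappl}

\subsection{Saturated enzymes}

Throughout this section $0<p<1$ and $u=p/(1-p)$. For $n\geq2$ consider
\begin{equation}
\label{saturated}
\begin{array}{rcl}
\dot p&=&\displaystyle\gamma+\frac1p\sum_{i=2}^nl_ix_i
-\frac1{1-p}\sum_{i=2}^{n-1}k_ix_i,\\[3ex]
\dot x_i&=&\displaystyle\frac{\lambda_i}{p}\,(ux_{i-1}-x_i)
\qquad(i=2,\ldots,n),
\end{array}
\end{equation}
on the region where all $x_i>0$, with the convention $x_1=p$.

\begin{lem}
\label{satlem}
For any $\gamma\in\R$, $k_i,l_i\geq0$ and $\lambda_i>0$, system
(\ref{saturated}) is obtained from $\mathcal{P}_n$ by two successive
reductions.
\end{lem}

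\begin{pf}
{\bf 1. Small amounts of enzyme.} This is the usual Michaelis--Menten
reduction. Let $\eta$, $a_i$, $b_i$, $K_{i-1}$, $L_i$ ($1\leq i\leq
n$) be any positive numbers. Take both enzyme totals equal to $\eps$,
take $\sum T_i=1$, and set
\begin{equation}
\label{constants}
\alpha_i=\frac{2a_i}{\eta\eps},\quad
\alpha_i'=\alpha_i''=\frac{a_i}{K_{i-1}\eps},\quad
\beta_i=\frac{2b_i}{\eta\eps},\quad
\beta_i'=\beta_i''=\frac{b_i}{L_i\eps}.
\end{equation}
The slow variables are $s_i=T_i$, and the fast variables are $\hat
C_i=C_i/\eps$ and $\hat D_i=D_i/\eps$. We have
\[
\eps\,\frac{d\hat C_i}{dt}=\frac{2a_i}{K_{i-1}}
\Bigl(\frac{K_{i-1}s_{i-1}}{\eta}\bigl(1-\sum_j\hat C_j\bigr)
-\hat C_i\Bigr)+O(\eps),
\]
and similarly for $\hat D_i$. For positive $s$ the Jacobian matrix of
this subsystem has the form
$-\Lambda_1(\Lambda_2+\mathbf{1}\mathbf{1}^{\mathrm{T}})$, where
$\mathbf{1}$ is the vector of ones and $\Lambda_1,\Lambda_2$ are
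positive diagonal matrices. It is similar to a negative definite
symmetric matrix, and so is Hurwitz. The fast variables are positive
at their equilibrium. The reduced system is $\dot s_i=J_i-J_{i+1}$,
$\sum s_i=1$, with
\begin{equation}
\label{mm}
J_i=\frac{a_is_{i-1}}{\eta+\sum_{j=0}^{n-1}K_js_j}
-\frac{b_is_i}{\eta+\sum_{j=1}^nL_js_j}.
\end{equation}

{\bf 2. Two abundant forms.} With a new small parameter $\eps$, set
\begin{equation}
\label{dilute}
\begin{array}{l}
K_0=L_1=1,\qquad \eta=K_1=\eps^2,\qquad
a_1=\eps^{-1}+\gamma,\qquad b_1=\eps^{-1},\\[1ex]
K_j=\eps^{2-j}(k_j+\eps),\quad L_j=\eps^{2-j}(l_j+\eps),\quad
a_j=\eps\lambda_j,\quad b_j=\lambda_j\quad(j\geq2).
\end{array}
\end{equation}
Use the coordinates $s_1=p$ and $s_j=\eps^{j-1}x_j$, so that
$s_0=1-p+O(\eps)$. The two denominators in (\ref{mm}) are
$s_0+\eps\sum k_jx_j+O(\eps^2)$ and $p+\eps\sum l_jx_j+O(\eps^2)$.
Hence
\begin{eqnarray*}
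J_1&=&\gamma-\frac{\sum k_jx_j}{1-p}+\frac{\sum l_jx_j}{p}+O(\eps),\\
J_i&=&\eps^{i-1}\lambda_i\Bigl(\frac{x_{i-1}}{1-p}-\frac{x_i}{p}
+O(\eps)\Bigr) \qquad(i\geq2),
\end{eqnarray*}
with error terms which are smooth up to $\eps=0$. Since $\dot
p=J_1-J_2$ and $\dot x_i=\eps^{1-i}(J_i-J_{i+1})$, the limit is
(\ref{saturated}). \qquad\qed
\end{pf}

{\bf Remark.} In this limit the kinase is saturated by $S_0$ and the
phosphatase by $S_1$, and their maximal velocities almost cancel, as
in \cite{goldbeter}. The rare forms $S_2,\ldots,S_n$ upset the balance
by occupying a little of one enzyme or the other. This is the source
of feedback of either sign.

\subsection{Adding a site}

The next lemma is an inheritance result in the spirit of
\cite{banajiinherit}.

\begin{lem}
\label{addsite}
If $\mathcal{P}_n$ carries $g$, then $\mathcal{P}_{n+1}$ carries vector
fields arbitrarily $C^{r-1}$-close to $g$. If $\mathcal{P}_n$ has a
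linearly stable periodic orbit or a horseshoe, then so does
$\mathcal{P}_{n+1}$, for suitable rate constants.
\end{lem}

\begin{pf}
Keep the old rate constants and the totals. Put $\alpha_{n+1}=\eps$
and give the other five new rate constants a common value $\kappa$.
The new variables $(z_1,z_2,z_3)=(C_{n+1},S_{n+1},D_{n+1})$ satisfy
\[
\dot z_1=\eps S_nE-2\kappa z_1,\quad
\dot z_2=\kappa(z_1-Fz_2+z_3),\quad
\dot z_3=\kappa(Fz_2-2z_3).
\]
For $\eps=0$ the subspace $z=0$ is invariant, and the dynamics on it
is that of $\mathcal{P}_n$. For given $F(t)>0$ the function
$V=2|z_1|+3|z_2|+2|z_3|$ then satisfies $\dot
V\leq-\kappa(|z_1|+F|z_2|+|z_3|)$. As $F$ is bounded below on the
compact invariant set in question, the transverse contraction is as
fast as we like when $\kappa$ is large. The invariant set therefore
has the same properties in the larger space. By Lemma~\ref{persist} it
persists for small $\eps>0$. On the perturbed set, $z$ is the unique
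bounded solution of a stable cooperative linear system with positive
input $\eps S_nE$, and so $z_1,z_2,z_3$ are positive. \qquad\qed
\end{pf}

\subsection{Many sites}

\begin{potmain}
Take a chain (\ref{chain}) from Theorem~\ref{chainthm}. We obtain it
from (\ref{saturated}) by two reductions. For $\delta>0$ put
\[
h_j=\lceil\sigma_j/\delta\rceil,\qquad
i_j=1+h_1+\cdots+h_j,\qquad n=i_m+1.
\]
In (\ref{saturated}) choose $\gamma=\delta c_0/4$ and, for
$j=1,\ldots,m$,
\[
\lambda_{i_j}=\frac{\theta_j}{2},\qquad
l_{i_j}=\frac{\delta c_j^+}{4},\qquad
k_{i_j}=\frac{\delta c_j^-}{4},
\]
where $c^{\pm}=\max(\pm c,0)$. At all other indices put $k_i=l_i=0$
and $\lambda_i=1/\eps$.

As $\eps\to0$ the variables with these other indices are fast. Their
subsystem is linear and triangular with negative diagonal, and its
equilibrium is given by $x_i=ux_{i-1}$. Write $y_j=2x_{i_j}$,
$y_0=2p$ and $u=e^{\delta w}$, so that $\dot p=\delta p(1-p)\dot w$.
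The reduced system is
\begin{eqnarray*}
\dot w&=&\frac1{4p(1-p)}\Biggl(c_0+\sum_{j=1}^m
\Bigl(\frac{c_j^+}{2p}-\frac{c_j^-}{2(1-p)}\Bigr)y_j\Biggr),\\
\dot y_j&=&\frac{\theta_j}{2p}\left(e^{\delta h_jw}y_{j-1}-y_j\right),
\end{eqnarray*}
where $p=1/(1+e^{-\delta w})$. Its dimension $m+1$ does not depend on
$\delta$. As $\delta\to0$ we have $p\to1/2$ and $\delta
h_j\to\sigma_j$, and the system converges to (\ref{chain}) with all
derivatives on compact sets.

Apply Lemma~\ref{persist}, choosing first $\delta$, which fixes $n$,
then $\eps$, and then the two parameters in Lemma~\ref{satlem}. The
$y_j$ are positive on the invariant manifold, so all concentrations
are positive there. Thus $\mathcal{P}_n$ carries a vector field in the
interior of $\mathcal{U}$. Lemma~\ref{addsite} gives the same
conclusion for every larger $n$. \qquad\qed
\end{potmain}

\subsection{Three sites}

For three sites we keep the complex $C_3$ slow. The form $S_2$ then
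exerts a fast positive feedback by occupying the phosphatase, and a
slow negative feedback by occupying the kinase. A related effect, due
to an additional substrate of a doubly phosphorylated protein, was
observed in \cite{liu}.

\begin{potosc}
By Lemma~\ref{addsite} we may take $n=3$.

{\bf 1. Small amounts of enzyme.} Choose the totals as in
Lemma~\ref{satlem}, and use (\ref{constants}) for $i=1,2$. For a
parameter $\kappa>0$ put
\[
\alpha_3=\kappa/\eta,\qquad \alpha_3'=\alpha_3''=\kappa/2,\qquad
\beta_3=\eps^{-2},\qquad \beta_3'=\beta_3''=\eps^{-1}.
\]
Write $C_3=\eps c$, $S_3=\eps^2\sigma$, $D_3=\eps^2d$ and $F=\eps\hat
F$. Now $c$ is slow, while $\sigma$ and $d$ are fast:
\[
\eps\dot\sigma=\kappa c/2-\hat F\sigma+d,\qquad
\eps\dot d=\hat F\sigma-2d.
\]
For $\hat F>0$ and $c>0$ this subsystem is Hurwitz and has a positive
equilibrium. At $\eps=0$ it has no influence on the other variables,
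and $J_3=O(\eps)$. So for $0<c<1$ the whole fast subsystem is Hurwitz.
The reduced system is (\ref{mm}) with $n=2$, modified by multiplying
the first term of each $J_i$ by $1-c$, together with
\[
\dot c=\kappa\Bigl(\frac{(1-c)s_2}{\eta+K_0s_0+K_1s_1}-c\Bigr).
\]

{\bf 2. A planar system.} Use (\ref{dilute}) with $n=2$, $\gamma=0$
and $l_2=1$, and put $c=\eps z$. The calculation in Lemma~\ref{satlem}
gives the limit
\[
\dot p=\frac{x_2}{p}-z,\qquad
\dot x_2=\frac{\lambda_2}{p}(up-x_2),\qquad
\dot z=\kappa\Bigl(\frac{x_2}{1-p}-z\Bigr).
\]
As $\lambda_2\to\infty$ this reduces to
\begin{equation}
\label{planar}
\dot p=u-z,\qquad \dot z=\kappa(u^2-z).
\end{equation}

{\bf 3. Hopf bifurcation.} System (\ref{planar}) has the equilibrium
$p=1/2$, $z=1$, and is equivalent to
\[
\ddot p-h(p)\dot p+\psi(p)=0,\qquad h=u'-\kappa,\quad
\psi=\kappa(u^2-u).
\]
At $p=1/2$ we have $u=1$, $u'=4$, $u''=16$ and $u'''=96$. The trace of
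the linearisation is $4-\kappa$ and its determinant is $4\kappa$, so a
Hopf bifurcation occurs at $\kappa=4$. For an equation of this form
the first Lyapunov coefficient is a positive multiple of
$h''\psi'-h'\psi''$, by the formula in Section~3.4 of
\cite{guckenheimer}. Here
\[
h''\psi'-h'\psi''=96\cdot4\kappa-16\cdot48\kappa<0.
\]
So for $\kappa$ slightly less than $4$ there is a linearly stable
periodic orbit near the equilibrium. Lemma~\ref{persist} lifts it to
$\mathcal{P}_3$. \qquad\qed
\end{potosc}

\subsection{Four sites}

We use the fact that the equation
\begin{equation}
\label{jerk}
X'''=e_0+e_1X'+e_2X''+X^2
\end{equation}
has a horseshoe for some real $e_0,e_1,e_2$. Ib\'a\~nez and
Rodr\'{\i}guez \cite{ibanez} proved that this family, the standard
unfolding of the nilpotent singularity of codimension three, has
Shil'nikov homoclinic orbits, and horseshoes exist near such orbits
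\cite{guckenheimer}. The fact also follows from Katok's theorem
\cite{katokhasselblatt} and the symbolic dynamics established in
\cite{wilczak} for the Michelson system, which is a special case of
(\ref{jerk}).

\begin{potchaos}
By Lemmas~\ref{persist}, \ref{satlem} and \ref{addsite} it suffices to
find a horseshoe in (\ref{saturated}) with $n=4$. Let
$\lambda_2\to\infty$, so that $x_2=up$, and take
$\lambda_3=\lambda_4=1$. Multiplying the reduced vector field by $p$,
which preserves horseshoes, gives
\begin{equation}
\label{four}
\begin{array}{l}
\dot p=p\,(\gamma+l_2u-k_2u^2)+(l_3-k_3u)x_3+l_4x_4,\\[1ex]
\dot x_3=u^2p-x_3,\qquad \dot x_4=ux_3-x_4.
\end{array}
\end{equation}
Let $\xi=(p,x_3,x_4)-(\frac12,\frac12,\frac12)$. Take $k_3=1$,
$l_3=8/25$ and $l_4=1/5$. Write
\[
\gamma+l_2u-k_2u^2=q(u)-k_2(u-1)^2,
\]
and choose the affine function $q$, independently of $k_2$, so that at
$\xi=0$ the right-hand side of the $p$ equation vanishes and has
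$p$-derivative $2$. For large $k_2$ the coefficient $l_2$ is positive.
The origin is then an equilibrium, with linearisation
\[
\dot\xi_1=2\xi_1-\tfrac{17}{25}\xi_2+\tfrac15\xi_3,\qquad
\dot\xi_2=5\xi_1-\xi_2,\qquad \dot\xi_3=2\xi_1+\xi_2-\xi_3.
\]
In the coordinates
\[
X=5\xi_3-2\xi_2,\qquad Y=7\xi_2-5\xi_3,\qquad
Z=25\xi_1-12\xi_2+5\xi_3
\]
this becomes $\dot X=Y$, $\dot Y=Z$, $\dot Z=0$. Let $a$ be the
coefficient of $X^2$ in the full equation for $Z$. On the $X$-axis
$\xi_1=X/25$, so $a$ equals $-8k_2/25$ plus a constant. Fix $k_2$ so
large that $l_2>0$ and $a\neq0$.

Varying $\gamma,l_2,l_3,l_4$ adds a combination of $p,up,x_3,x_4$ to
$\dot p$, and among $\dot X,\dot Y,\dot Z$ it changes only $\dot Z$.
These four functions have linearly independent first order Taylor
polynomials at $\xi=0$. So by a change of size $O(\eps)$, which keeps
$l_2,l_3,l_4$ positive, we can add to $\dot Z$ a function of the form
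\[
\eps^6e_0/a+\eps^2e_1Y+\eps e_2Z+O(\eps|\xi|^2).
\]
Substitute $(X,Y,Z)=a^{-1}(\eps^3\bar X,\eps^4\bar Y,\eps^5\bar Z)$
and use $\eps t$ as time. Then (\ref{four}) becomes
\[
\bar X'=\bar Y+O(\eps),\quad \bar Y'=\bar Z+O(\eps),\quad
\bar Z'=e_0+e_1\bar Y+e_2\bar Z+\bar X^2+O(\eps),
\]
with errors which are small in $C^r$ on compact sets. This reduces to
(\ref{jerk}), and Lemma~\ref{persist} completes the proof. \qquad\qed
\end{potchaos}

\section{Concluding remarks}

Processive and distributive phosphorylation lie at opposite extremes.
The first is globally convergent for any number of sites. The second
can approximate every smooth flow, although it involves only one
substrate and two enzymes, and has no feedback other than competition
for those enzymes. Any restriction on the attractors of
$\mathcal{P}_n$, such as a bound on their dimension, must therefore
depend on $n$ or on the rate constants.

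The proofs use widely separated rate constants, and we make no claim
that the behaviours occur in physiological ranges. The number $n_0$
produced by the proof of Theorem~\ref{mainthm} is very large, and we
have not tried to estimate it. Theorem~\ref{smallthm} suggests that
far smaller values should suffice.

Two cases are not settled here: whether $\mathcal{P}_3$ admits chaos,
and whether every solution of $\mathcal{P}_2$ converges. Since
$\mathcal{P}_1$ is globally convergent, $n=2$ is the only value for
which convergence for all rate constants is left undecided.

\end{document}
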